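\documentclass[12pt,letterpaper]{amsproc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\cF}{\mathcal{F}}

\begin{document}

\title[Adaptive sampling by Cauchy--Schwarz]{Adaptive sampling of Brownian motion by the Cauchy--Schwarz inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A sensor watches a Brownian motion over a finite horizon and may report its value at most $N$ times. When should it report? Rabi, Moustakides and Baras showed that, if the supervisor holds the latest report as its estimate, the best times are those at which the error meets certain parabolic envelopes. Why parabolas? Is optimal stopping theory needed to find them? We derive the envelopes and their exact distortion from two moment identities and the two-term Cauchy--Schwarz inequality. The parabolas are its case of equality. The proof uses no dynamic programming, Snell envelope or free boundary problem, and it also shows that the optimal policy is unique. A separate elementary argument shows that no other estimate at the supervisor gives a lower distortion.
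\end{abstract}

\maketitle

\section{Introduction}

A supervisor that follows a signal over a packet network sees it only at the instants when the sensor transmits. If packets are scarce, the sensor should save them for moments when the supervisor's estimate has gone badly wrong. But a packet still unspent at the end of the horizon is wasted. This raises the question: \emph{how large an error justifies a packet, given the time and the number of packets that remain?}

Rabi, Moustakides \& Baras~\cite{RMB} answered it exactly for Brownian motion on $[0,T]$. With $k$ samples left, the sensor should transmit when the squared error reaches $\gamma_k(T-t)$. A budget of $N$ samples then gives the distortion $\theta_NT^2/2$, and the constants $\gamma_k,\theta_k$ obey an explicit recursion. Our purpose is to give a short and direct proof of this result.

\subsection{Relationship to previous works}\mbox{}

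\textbf{Parabolic envelopes via optimal stopping:}
The proof in~\cite[Sections 2.3 and 3.3]{RMB} has several stages.\footnote{All our references to the text of~\cite{RMB} are to its arXiv version.} Dynamic programming reduces the problem to nested single stopping problems. In each of these, the running cost is traded for a terminal reward. A quartic solution of a free boundary system is then proposed, tuned, and verified by a Snell envelope argument. An induction on the budget assembles the pieces. Later work on vector signals~\cite{NB} and on channels with delay~\cite{SPU} also goes through optimal stopping theory.

\textbf{Fourth moments of increments:}
It is well known that the distortion between two samples is one sixth of the fourth moment of the increment. Fukasawa~\cite{Fuk} combines this fact with H\"older's inequality to get sharp asymptotic bounds for the discretization of stochastic integrals. His method is the closest to ours. To get an exact answer for every finite budget, we pair the squared increment with the time that remains.

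\textbf{Learning from the sensor's silence:}
The absence of a packet tells the supervisor something about the state. It was conjectured in~\cite{RMB} that an optimal design gains nothing from this. In discrete time, results of this kind were proved by Hajek, Mitzel \& Yang~\cite{HMY} and by Lipsa \& Martins~\cite{LM}, using majorization and rearrangement inequalities. Guo \& Kostina~\cite{GK} confirmed the conjecture for a class of continuous Markov processes, using majorization and real induction. They constrain the expected number of samples, and they assume that the sampling times form a Markov chain with conditional densities.

\subsection{Contributions and outline of the paper}

Section~\ref{sec:problem} sets up the problem. \emph{The whole proof of the theorem of~\cite{RMB} is in section~\ref{sec:optimal}.} It takes an arbitrary policy, applies one inequality to each interval between samples, and adds the results. No value function is introduced, and the shape of the envelopes need not be guessed. The only tools are It\^o's formula and the It\^o isometry. The square that measures the slack in our inequality also occurs in~\cite{RMB}, as the gap between the quartic and the reward. What is new is the direct route to it, which makes the stages listed above unnecessary and yields the exact excess distortion of every policy.

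The remaining material is supplementary, and that proof does not depend on it. Section~\ref{sec:compare} compares the optimal policy with simpler ones and corrects a claim of~\cite{RMB} about Delta sampling. Section~\ref{sec:general} removes the restriction on the estimate, with no regularity assumption on the policy and no rearrangement inequality. The calculations for these two sections are in the appendices.

\section{Estimation under a sample budget}\label{sec:problem}

\subsection{The state and the samples}

Let $B$ be a standard Brownian motion with respect to a filtration $(\cF_t)$ satisfying the usual conditions. The state obeys $dx_t=u_t\,dt+b\,dB_t$. Here $x_0$ and $b\neq0$ are known, and the control $u$ is computed from the data received by the supervisor. Both parties can subtract $x_0+\int_0^tu_s\,ds$ and divide by $b$, so we take $x_t=B_t$. To return to the original units, multiply distortions and squared thresholds by $b^2$.

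A \emph{policy} with budget $N$ is any sequence of stopping times
\[
0=\tau_0\le\tau_1\le\dots\le\tau_N\le\tau_{N+1}=T .
\]
For $1\le i\le N$, the supervisor receives $x_{\tau_i}$ at time $\tau_i$. Unused samples are placed at $T$.

\subsection{The hold estimate and its distortion}

As in~\cite{RMB}, the supervisor uses the \emph{hold estimate} $\hat x_t=x_{\tau_{i-1}}$ for $\tau_{i-1}\le t<\tau_i$. The quantity to be minimized over all policies is
\[
J=\E\int_0^T(x_t-\hat x_t)^2\,dt=\sum_{i=1}^{N+1}D_i,
\qquad
D_i=\E\int_{\tau_{i-1}}^{\tau_i}(x_t-x_{\tau_{i-1}})^2\,dt .
\]

\section{Sampling Brownian motion}

\subsection{Deterministic sampling}

We first record the benchmark. For deterministic times, $2J=\sum_i(\tau_i-\tau_{i-1})^2$. By the Cauchy--Schwarz inequality this is at least $T^2/(N+1)$, with equality for periodic sampling. The same inequality will settle the adaptive case.

\subsection{Optimal sampling}\label{sec:optimal}

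Fix any policy. Denote the squared increments and the remaining times by
\[
X_i=(x_{\tau_i}-x_{\tau_{i-1}})^2,\qquad R_i=T-\tau_i .
\]

\subsubsection{A single interval}

On $[\tau_{i-1},\tau_i]$, put $e_t=x_t-x_{\tau_{i-1}}$. It\^o's formula for $e_t^4$ and for $e_t^2$ gives
\begin{equation}\label{eq:ito}
\begin{aligned}
X_i^2&=6\int_{\tau_{i-1}}^{\tau_i}e_t^2\,dt+4\int_{\tau_{i-1}}^{\tau_i}e_t^3\,dB_t,\\
X_i+R_i&=R_{i-1}+2\int_{\tau_{i-1}}^{\tau_i}e_t\,dB_t .
\end{aligned}
\end{equation}
Since $\sup_{t\le T}|B_t|$ has all moments, both stochastic integrals are square integrable and have mean zero given $\cF_{\tau_{i-1}}$. Take the mean of the first line and the mean square of the second. By the It\^o isometry,
\begin{equation}\label{eq:moments}
\E X_i^2=6D_i,\qquad \E(X_i+R_i)^2=\E R_{i-1}^2+4D_i .
\end{equation}
On the last interval $R_{N+1}=0$, so these two identities give
\begin{equation}\label{eq:last}
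2D_{N+1}=\E R_N^2 .
\end{equation}
On the other intervals we use the Cauchy--Schwarz inequality with a weight $\gamma>0$, written with its remainder:
\[
(X+R)^2=\Bigl(1+\frac1\gamma\Bigr)X^2+(1+\gamma)R^2-\frac{(X-\gamma R)^2}{\gamma}.
\]
Taking expectations and substituting~\eqref{eq:moments}, we get
\begin{equation}\label{eq:step}
\Bigl(1+\frac3\gamma\Bigr)2D_i=\E R_{i-1}^2-(1+\gamma)\,\E R_i^2+\frac{\E(X_i-\gamma R_i)^2}{\gamma}.
\end{equation}

\subsubsection{Multiple samples}

During the $i$th interval there are $k=N+1-i$ samples left. Use a weight $\gamma_k$ in~\eqref{eq:step} and multiply by a constant $\theta_k$. The left side becomes $2D_i$, and the terms in $R$ telescope with~\eqref{eq:last}, provided that
\begin{equation}\label{eq:weights}
\theta_k\Bigl(1+\frac3{\gamma_k}\Bigr)=1,\qquad
\theta_k(1+\gamma_k)=\theta_{k-1},\qquad \theta_0=1 .
\end{equation}
The first condition says $\gamma_k=3\theta_k/(1-\theta_k)$. The second then becomes the quadratic $3\theta_k^2=(1-\theta_k)(\theta_{k-1}-\theta_k)$, which has one negative root and one root in $(0,\theta_{k-1})$. Choosing the latter, we obtain the recursion of~\cite{RMB}:
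\begin{equation}\label{eq:recursion}
\boxed{\;
\begin{aligned}
\theta_k&=1-\frac{(5+\theta_{k-1})-\sqrt{(5+\theta_{k-1})^2-24}}{4},\qquad\theta_0=1,\\
\gamma_k&=\frac{3\theta_k}{1-\theta_k}=\sqrt{\frac{3(\theta_{k-1}-\theta_k)}{1-\theta_k}} .
\end{aligned}\;}
\end{equation}
Summing over the intervals, with $R_0=T$, we find that for every policy
\begin{equation}\label{eq:identity}
\boxed{\;
2J=\theta_NT^2+\sum_{i=1}^N\frac{\E\,(X_i-\gamma_{N+1-i}R_i)^2}{3+\gamma_{N+1-i}} .\;}
\end{equation}

\begin{theorem}[Rabi, Moustakides \& Baras]\label{thm:main}
For every $T>0$ and $N\ge0$, the least distortion of the hold estimate is $\theta_NT^2/2$. It is attained by the policy with $\tau_0^*=0$ and
\[
\tau_i^*=\inf\bigl\{t\ge\tau_{i-1}^*:\ (x_t-x_{\tau_{i-1}^*})^2\ge\gamma_{N+1-i}\,(T-t)\bigr\},\qquad 1\le i\le N .
\]
\end{theorem}

\begin{proof}
The sum in~\eqref{eq:identity} is nonnegative, which gives the lower bound. The continuous process $(x_t-x_{\tau_{i-1}^*})^2-\gamma_{N+1-i}(T-t)$ is nonpositive at $\tau_{i-1}^*$ and nonnegative at $T$. So $\tau_i^*$ is a stopping time in $[\tau_{i-1}^*,T]$ at which this process vanishes. For this policy, every term of the sum is therefore zero.
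\end{proof}

Uniqueness follows as well. By~\eqref{eq:identity}, any optimal policy has $X_i=\gamma_{N+1-i}R_i$ almost surely. If $\tau_{i-1}=\tau_{i-1}^*$, this forces $\tau_i\ge\tau_i^*$. The second line of~\eqref{eq:ito} gives $(1+\gamma_{N+1-i})\E R_i=\E R_{i-1}$ for both policies, so $\E\tau_i=\E\tau_i^*$. Hence $\tau_i=\tau_i^*$ almost surely, for each $i$ in turn.

\subsection{Comparisons}\label{sec:compare}

Table~\ref{tab} lists the first few constants. For one sample, $\gamma_1=\sqrt3$ and $\theta_1=(\sqrt3-1)/2$. The single-sample distortion displayed in~\cite[Section 3.3.1]{RMB} lacks this factor $1/2$, but the recursion there gives the correct value.

\begin{table}[ht]
\centering
\begin{tabular}{|l||c|c|c|c|c|}\hline
$N$&1&2&3&4&5\\ \hline\hline
$\gamma_N$&1.732&0.778&0.483&0.345&0.266\\ \hline
Optimal: $\theta_N$&0.366&0.206&0.139&0.103&0.081\\ \hline
Periodic: $1/(N+1)$&0.500&0.333&0.250&0.200&0.167\\ \hline
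\end{tabular}
\medskip
\caption{Envelope coefficients, and distortions in units of $T^2/2$.}\label{tab}
\end{table}

By~\eqref{eq:weights},
\[
\frac1{\theta_k}-\frac1{\theta_{k-1}}=\frac{3+\gamma_k}{1+\gamma_k}>1 .
\]
Thus $\theta_k\to0$, so $\gamma_k\to0$ and these differences tend to $3$. It follows that $(N+1)\theta_N\to1/3$. This proves the limiting gain of two thirds over periodic sampling that was observed numerically in~\cite{RMB}.

Delta sampling transmits when the magnitude of the error reaches a level $\delta$. It is claimed in~\cite{RMB} that, even with the best levels, Delta sampling loses to periodic sampling for $N\ge2$ and has a distortion bounded away from zero. This claim is incorrect. Appendix~\ref{app:delta} shows that the constant level $\delta=\sqrt{T/(N+1)}$ beats periodic sampling for every $N\ge1$.

\section{Sampling with an unrestricted estimate}\label{sec:general}

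Between two packets, the supervisor learns only that the next one has not yet come. So a general causal estimate has the form
\begin{equation}\label{eq:estimate}
\tilde x_t=m_i(t)\quad\text{for }\tau_{i-1}\le t<\tau_i,
\end{equation}
where the whole waveform $m_i$ is determined at time $\tau_{i-1}$. Precisely, we require $m_i$ to be $\mathcal B[0,T]\otimes\cF_{\tau_{i-1}}$-measurable. This class includes the minimum mean square error estimate under any policy. Let $\tilde J$ and $\tilde D_i$ be the distortions of $\tilde x$ over $[0,T]$ and over the $i$th interval.

The lower bound in section~\ref{sec:optimal} used only the inequalities ``$\ge$'' in~\eqref{eq:last} and in~\eqref{eq:step} with the square dropped. We check that both survive. On the last interval, $x_t$ has variance $t-\tau_N$ given $\cF_{\tau_N}$, and so
\begin{equation}\label{eq:last2}
2\tilde D_{N+1}\ge\E R_N^2 .
\end{equation}
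For $i\le N$, condition on $\cF_{\tau_{i-1}}$. This fixes $R_{i-1}$ and the waveform $m_i$. By the strong Markov property, $B_{\tau_{i-1}+t}-B_{\tau_{i-1}}$ is a fresh Brownian motion, and $\tau_i-\tau_{i-1}\le R_{i-1}$ is a stopping time of the shifted filtration. Apply Lemma~\ref{lem} of Appendix~\ref{app:lemma} with horizon $R_{i-1}$ and take expectations.\footnote{In detail, use a regular conditional law of the shifted path and time. The proof of the lemma uses the stopping time property only through the independence of $B_{t+h}-B_t$ from $(B_t,\mathbf 1_{\{\tau>t\}})$. Under almost every conditional law this holds for all rational $t,h$, and hence for all $t,h$ by right continuity.} The result is
\begin{equation}\label{eq:step2}
\Bigl(1+\frac3\gamma\Bigr)2\tilde D_i\ge\E R_{i-1}^2-(1+\gamma)\,\E R_i^2 .
\end{equation}
With the weights~\eqref{eq:weights}, the inequalities~\eqref{eq:last2} and~\eqref{eq:step2} telescope to $2\tilde J\ge\theta_NT^2$. Together with Theorem~\ref{thm:main}, this proves the following.

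\begin{theorem}\label{thm:joint}
Every policy with budget $N$, used with any estimate of the form~\eqref{eq:estimate}, has distortion at least $\theta_NT^2/2$. The parabolic envelopes and the hold estimate are therefore jointly optimal.
\end{theorem}

\section{Summary and extensions}

Between samples, the squared error plus the remaining time is a martingale, and its mean square grows by four times the distortion. The Cauchy--Schwarz bound on this sum is tight when its two terms are proportional. That is why the optimal envelopes are parabolas. The recursion for their widths is the condition that the bounds on successive intervals telescope.

We have not treated the Ornstein--Uhlenbeck process, for which~\cite{RMB} gives numerical procedures. Its drift adds terms to~\eqref{eq:moments}, and we do not know of a comparable closed form.

\appendix

\section{One interval with an arbitrary waveform}\label{app:lemma}

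We eliminate the waveform by passing to L\'evy's concentration function of the paths not yet sampled. Inequality~\eqref{eq:heat} below is a version, for intervals, of the mass comparison used in parabolic symmetrization~\cite{Ban} and in~\cite{HMY}. For intervals it follows from the symmetry of the Gaussian increment.

\begin{lemma}\label{lem}
Let $\tau\le T$ be a stopping time, $m$ a deterministic Borel function, and $\gamma>0$. Then
\[
\Bigl(1+\frac3\gamma\Bigr)\,2\,\E\int_0^\tau(B_t-m(t))^2\,dt\ \ge\ T^2-(1+\gamma)\,\E(T-\tau)^2 .
\]
\end{lemma}

\begin{proof}
We may assume $T>0$. For $a\ge0$, put
\begin{gather*}
p(t)=\Prob[\tau>t],\qquad v(t)=\E\bigl[(B_t-m(t))^2\,\mathbf 1_{\{\tau>t\}}\bigr],\\
Q_t(a)=\sup_c\,\Prob[\,c-a<B_t\le c+a,\ \tau>t\,] .
\end{gather*}
Rational $c$ suffice, so $Q$ is jointly measurable. We have $0\le Q_t\le p(t)$ and
\begin{equation}\label{eq:layer}
\begin{aligned}
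v(t)&=\int_0^\infty2a\,\Prob\bigl[\,|B_t-m(t)|\ge a,\ \tau>t\,\bigr]\,da\\
&\ge\int_0^\infty2a\,\bigl(p(t)-Q_t(a)\bigr)\,da .
\end{aligned}
\end{equation}

\emph{The spread of $Q$.} Fix $0\le t<t+h\le T$. Let $\xi=B_{t+h}-B_t$, with density $\varphi$. For functions on $[0,\infty)$, define
\[
Kq(a)=\int_0^\infty\bigl[\varphi(a-y)-\varphi(a+y)\bigr]q(y)\,dy,\qquad a\ge0 .
\]
The kernel is symmetric and nonnegative. If $q$ is an odd function on $\mathbb R$, then $Kq(a)=\E\,q(a+\xi)$.

Let $F(z)=\Prob[B_t\le z,\ \tau>t]$. For any $c$, the function $q(y)=F(c+y)-F(c-y)$ is odd, and $q\le Q_t$ on $[0,\infty)$. Since $\xi$ is independent of $(B_t,\mathbf 1_{\{\tau>t\}})$,
\[
\Prob[\,c-a<B_{t+h}\le c+a,\ \tau>t\,]=\E F(c+a-\xi)-\E F(c-a-\xi).
\]
Replacing $\xi$ by $-\xi$ in the first term turns the right side into $\E\,q(a+\xi)=Kq(a)\le KQ_t(a)$. As $\{\tau>t+h\}\subset\{\tau>t\}$, we get
\begin{equation}\label{eq:heat}
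Q_{t+h}\le KQ_t .
\end{equation}

\emph{A test function.} Guided by the square in~\eqref{eq:step}, put
\[
f_t(a)=\bigl[(\gamma(T-t)-a^2)^+\bigr]^2,\qquad
w_t(a)=-f_t'(a)=4a\,(\gamma(T-t)-a^2)^+ .
\]
Write $r=T-t$ and $g=Kw_{t+h}-w_t$. On $[0,\infty)$, the function $w_{t+h}$ dominates both $0$ and the odd cubic $4a(\gamma(r-h)-a^2)$. The operator $K$ sends this cubic to $4a(\gamma r-a^2)-4(\gamma+3)ha$. Hence
\begin{equation}\label{eq:g1}
g(a)\ge-4(\gamma+3)ha\qquad\text{for }a\ge0 .
\end{equation}
Also $Kw_{t+h}(a)=-\frac{d}{da}\E f_{t+h}(a+\xi)$. So, with $C=\gamma^2+2\gamma+3$,
\begin{equation}\label{eq:g2}
\begin{aligned}
\int_0^\infty g\,da=\E f_{t+h}(\xi)-f_t(0)
&\le\E\bigl(\gamma(r-h)-\xi^2\bigr)^2-\gamma^2r^2\\
&=-2\gamma(\gamma+1)rh+Ch^2 .
\end{aligned}
\end{equation}

\emph{Integration in time.} Let $\Phi(t)=\int_0^\infty w_tQ_t\,da$, so that $0\le\Phi\le\gamma^2T^2$. Using~\eqref{eq:heat} and the symmetry of $K$, and then \eqref{eq:g2}, \eqref{eq:g1} and~\eqref{eq:layer}, we get
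\begin{align*}
\Phi(t+h)-\Phi(t)&\le\int_0^\infty gQ_t\,da
=p(t)\int_0^\infty g\,da-\int_0^\infty g\,\bigl(p(t)-Q_t\bigr)\,da\\
&\le-2\gamma(\gamma+1)(T-t)\,p(t)\,h+Ch^2+2(\gamma+3)\,v(t)\,h .
\end{align*}
Integrate over $0\le t\le T-h$ and divide by $h$. The left side becomes $h^{-1}\bigl(\int_{T-h}^T\Phi-\int_0^h\Phi\bigr)\ge-\gamma^2T^2$. Let $h\to0$. Since $\int_0^T2(T-t)p(t)\,dt=T^2-\E(T-\tau)^2$, we obtain
\[
-\gamma^2T^2\le-\gamma(\gamma+1)\bigl(T^2-\E(T-\tau)^2\bigr)+2(\gamma+3)\int_0^Tv(t)\,dt .
\]
Rearranging and dividing by $\gamma$ gives the lemma.
\end{proof}

\section{Delta sampling with a constant level}\label{app:delta}

Let $N\ge1$ and $\sigma_0=0$. Let $\sigma_i$ be the first time after $\sigma_{i-1}$ at which $|B_t-B_{\sigma_{i-1}}|=\delta$, and sample at $\tau_i=\sigma_i\wedge T$ for $i\le N$. The spacings $\sigma_i-\sigma_{i-1}$ are independent copies of the exit time of Brownian motion from $(-\delta,\delta)$. This exit time is unbounded and has Laplace transform $1/\cosh(\delta\sqrt{2s})$ \cite[Section 2.8]{KS}, so its mean is $\delta^2$ and its variance is $2\delta^4/3$.

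For $i\le N$ we have $X_i\le\delta^2$, and so $2D_i\le\delta^4/3$ by~\eqref{eq:moments}. By~\eqref{eq:last},
\[
2D_{N+1}=\E\bigl[(T-\sigma_N)^+\bigr]^2<\E(T-\sigma_N)^2=(T-N\delta^2)^2+\tfrac23N\delta^4 .
\]
Thus $2J<N\delta^4+(T-N\delta^2)^2$. The choice $\delta^2=T/(N+1)$ gives
\[
\boxed{\;J<\frac{T^2}{2(N+1)},\;}
\]
and the right side is the distortion of periodic sampling.

The contrary conclusion in~\cite[Section 3.2.2]{RMB} comes from a lost factor of $1/2$. The optimal cost after the first sample is, in the notation there, $c_{N-1}[(T-\tau)^+]^2/2$, but it enters the recursion as $c_{N-1}[(T-\tau)^+]^2$. This slip does not affect the recursion for the optimal envelopes.

\end{document}
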